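# Rigidity of conjugacies at saddle-focus tangencies, for every rotation angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto, Kiriki and Soma proved that a quadratic homoclinic tangency to a linearizable saddle-focus in dimension three forces topological conjugacies to preserve the eigenvalues and to be linear on the unstable manifold, provided the rotation angle is irrational. We remove the irrationality hypothesis and prove linearity on the stable manifold as well. Unless the angle is $\pm\pi/2$, we need no linearization and no condition on the order of a one-sided tangency, and the result extends to heteroclinic connections in every dimension. We also show that the multipliers of the periodic orbits homoclinically related to the saddle-focus are moduli.

## 1. Results

We write $C^{1+}$ for $C^1$ with locally Hölder derivative. Invariant manifolds carry their intrinsic topology. Objects attached to a second diffeomorphism $f'$ are primed.

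A *saddle-focus* of a $C^{1+}$ diffeomorphism $f$ of a 3-manifold is a fixed point $p$ with eigenvalues $\lambda,\mu,\bar\mu$, where $0<|\lambda|<1<|\mu|$ and $\mu\notin\mathbb R$. There are $C^1$ diffeomorphisms
$$\pi^u:W^u(p)\to\mathbb C,\qquad \pi^s:W^s(p)\to\mathbb R,\qquad \pi^uf=\mu\pi^u,\quad \pi^sf=\lambda\pi^s,$$
unique up to scalar factors. Lemma 2 recalls their construction.

### Previous results

Palis [Pa] discovered that tangencies produce invariants of topological conjugacy, called moduli. On surfaces, de Melo [dM] and Posthumus [Po] obtained rigidity under an irrationality condition, and Hashimoto [Ha] treated cubic tangencies.

For a saddle-focus with a homoclinic tangency, the invariance of $\log|\lambda|/\log|\mu|$ goes back to Newhouse, Palis and Takens [NPT]. The invariance of $\pm\arg\mu$ is due to Dufraine [Du]. See [Go] for moduli of $\Omega$-conjugacy in higher dimensions.

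The strongest rigidity theorem that I know of in this setting is due to Hashimoto, Kiriki and Soma. It uses the following hypothesis on a homoclinic tangency $q$.

> **(H)** $f$ is $C^3$ and is linear in a $C^3$ chart at $p$, and $\lambda>0$. The tangency $q$ is quadratic and *positively associated* with $p$: taking $q\in W^u_{\rm loc}(p)$, the arc of $W^s(p)$ through $q$ lies on the same side of $W^u_{\rm loc}(p)$ as $f^n(q)$ for large $n$.

**Theorem** ([HKS, Theorem B]). *Suppose $(f,p,q)$ and $(f',p',q')$ satisfy* (H) *and are conjugate by a homeomorphism $h$. If $\arg\mu/2\pi$ is irrational, then the eigenvalues at $p$ and $p'$ agree, and $h|W^u_{\rm loc}(p)$ is a uniquely determined linear conformal map.*

### New results

Call a homoclinic point $q$ *one-sided* if a small arc of $W^s(p)$ through $q$ lies in one closed side of a small disc of $W^u(p)$ through $q$. The contact may have any order, finite or infinite.

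**Theorem A.** *Let $f,f'$ be $C^{1+}$ diffeomorphisms of 3-manifolds with saddle-foci $p,p'$. Let $h$ be a topological conjugacy with $h(p)=p'$, and let $q$ be a one-sided homoclinic tangency of $p$. Assume one of the following:*

1. *$\arg\mu\ne\pm\pi/2$;*
2. *$\arg\mu=\pm\pi/2$ and $(f,p,q)$ satisfies* (H).

*Then $\lambda'=\lambda$ and $\mu'\in\{\mu,\bar\mu\}$. Naming the eigenvalues so that $\mu'=\mu$, we have*
$$\pi'^u\circ h=\frac{\pi'^u(hq)}{\pi^u(q)}\,\pi^u\ \text{ on }W^u(p),\qquad 
\pi'^s\circ h=\frac{\pi'^s(hq)}{\pi^s(q)}\,\pi^s\ \text{ on }W^s(p).$$

In particular, the theorem of [HKS] holds with its irrationality hypothesis deleted, and $h(q)$ determines $h$ on both invariant manifolds. Nothing is assumed about the point $h(q)$.

**Theorem B.** *In the setting of Theorem A, let $P$ be a periodic point of period $k$. Suppose $P$ and $h(P)$ are hyperbolic and homoclinically related to $p$ and $p'$ respectively. Then $Df^k(P)$ and $Df'^k(hP)$ have the same eigenvalues.*

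Under (H), transverse homoclinic points exist [HKS, §1], so infinitely many periodic orbits are homoclinically related to $p$.

Case 1 of Theorem A follows from a local theorem in arbitrary dimension. Let $o,p$ be hyperbolic fixed points of a $C^{1+}$ diffeomorphism $f$. They may coincide, or have different indices. Let $\lambda$ be a stable eigenvalue of $Df(o)$ of largest modulus, and $\mu$ an unstable eigenvalue of $Df(p)$ of smallest modulus. Call $q\in W^u(o)\cap W^s(p)$ a *one-sided connection* if the following hold.

* **(C1)** Each of $\lambda,\mu$ is simple and, apart from its complex conjugate, is the only eigenvalue of its matrix with that modulus.
* **(C2)** $T_qW^u(o)+T_qW^s(p)$ is a hyperplane $\ker\omega$.
* **(C3)** There are vectors $v_\pm\notin\ker\omega$ with $\|Df^nv_+\|=O(|\mu|^n)$ and $\|Df^{-n}v_-\|=O(|\lambda|^{-n})$ as $n\to+\infty$.
* **(C4)** The splitting function $g$, defined next, does not change sign near $0$.

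A *defining map* for an invariant manifold at a point is a local $C^1$ submersion whose zero set is a neighbourhood of the point in that manifold. Let $\Phi^u,\Phi^s$ be defining maps for $W^u(o),W^s(p)$ at $q$, and put $\Phi=(\Phi^u,\Phi^s)$. Write
$$\omega=\ell_1D\Phi^u(q)=\ell_2D\Phi^s(q),\qquad \ell(A,B)=\ell_1A-\ell_2B.$$
By (C2), $D\Phi(q)$ has range $\ker\ell$. So there are linear coordinates $(Y,\ell)$ in the target and $C^1$ coordinates $(Y,\tau)$ centred at $q$ in which
$$\Phi(Y,\tau)=(Y,G(Y,\tau)),\qquad DG(0)=0.$$
The *splitting function* is $g(\tau)=G(0,\tau)$. We check in §3 that (C4) does not depend on these choices.

Condition (C3) is the usual general position condition for the leading directions. Condition (C4) covers tangencies of even order along one direction. It also covers heterodimensional connections whose tangent spaces meet only in $0$, where $\tau$ is absent.

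Let $E^\lambda,E^\mu$ be the real invariant subspaces belonging to $\lambda,\mu$. Identify each with $\mathbb R$ or $\mathbb C$, so that $Df$ acts by multiplication. Lemma 2 gives submersions $\pi^s:W^s(o)\to E^\lambda$ and $\pi^u:W^u(p)\to E^\mu$ with $\pi^sf=\lambda\pi^s$ and $\pi^uf=\mu\pi^u$.

**Theorem C.** *Let $q,q'$ be one-sided connections of $f,f'$. Let $h$ be a conjugacy between neighbourhoods of their orbit closures, taking $(o,q,p)$ to $(o',q',p')$. Assume $\mu^2\notin\mathbb R$ or $\lambda^2\notin\mathbb R$.*

*Then $\lambda'\in\{\lambda,\bar\lambda\}$ and $\mu'\in\{\mu,\bar\mu\}$. Naming the eigenvalues so that $\lambda'=\lambda$ and $\mu'=\mu$, there are nonzero scalars $c_s,c_u$ with*
$$\pi'^sh=c_s\pi^s\ \text{ on }W^s_{\rm loc}(o),\qquad \pi'^uh=c_u\pi^u\ \text{ on }W^u_{\rm loc}(p).$$

An example in §4 shows that $\mu^2\notin\mathbb R$ cannot be weakened to $\mu\notin\mathbb R$ in Theorem C. The angle $\pm\pi/2$ therefore needs a separate argument, given in §5. I make no claim about tangencies that cross topologically.

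The idea that $h$ preserves certain straight lines in $W^u(p)$ comes from [HKS]. Here we obtain *all* lines in certain directions, and three directions give Cauchy's functional equation. Comparing passage times near the two saddles is the method of [Pa, NPT]. We use the stable manifold theorem and the inclination lemma [PdM] freely.

## 2. Orbits passing a saddle

The estimates of this section are of Shilnikov's type; compare [SSTC]. We prove them in the regularity needed.

**Lemma 1.** *Let $B$ be an invertible matrix with spectral radius $\rho$. Let $\Pi$ be its spectral projection for the eigenvalues of modulus $\rho$. Fix $C>0$ and $0<\theta<1$.*

(a) *Suppose the $B_k$ are invertible and $\|B_k-B\|\le C\theta^k$. Then $U_l=B_1\cdots B_lB^{-l}\Pi$ converges, uniformly over such sequences, to a matrix $U$ that is injective on $\operatorname{ran}\Pi$. For some $\theta_1<1$,*
$$B_1\cdots B_l=U_lB^l+O((\theta_1\rho)^l).$$
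*The transposed statement holds for $V_l=\Pi B^{-l}B_l\cdots B_1$, whose limit $V$ maps onto $\operatorname{ran}\Pi$.*

(b) *Suppose $n_j\to\infty$ and $\|B_{j,k}-B\|\le C(\theta^k+\theta^{n_j-k})$. Suppose also that, for each $k$, the matrices $B_{j,k}$ and $B_{j,n_j+1-k}$ converge to invertible limits. Then*
$$B_{j,1}\cdots B_{j,n_j}=UB^{n_j}V+o(\|B^{n_j}\|),$$
*where $U$ and $V$ belong to the two limit sequences.*

*Proof.* Normalize $\rho=1$ and put $P_l=B_1\cdots B_l$. Adapted norms give $\|P_l\|\le C_\eta(1+\eta)^l$ for every $\eta>0$. Hence the matrices $G_0=I$ and $G_k=P_{k-1}(B_k-B)$ decay exponentially. By induction,
$$P_l=\sum_{k=0}^lG_kB^{l-k}.$$
Since $\|B^{-k}\Pi\|$ grows at most polynomially, $U_l=\sum_{k\le l}G_kB^{-k}\Pi$ converges uniformly. Since $B^k(I-\Pi)$ decays exponentially, so does $P_l(I-\Pi)$.

Let $U^{(K)}$ be the limit for the shifted sequence $(B_{K+k})_k$. Then $U^{(K)}\to\Pi$ and $U=P_KU^{(K)}B^{-K}$, which gives injectivity.

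For (b), cut the product in the middle and apply (a) and its transpose to the two halves. Uniformity lets us pass to the limit sequences. ∎

Let $p$ be a hyperbolic fixed point, $e\in W^s(p)$ and $z\in W^u(p)$. A *passage from $e$ to $z$* is a sequence $(x_j,n_j)$ such that:

* $n_j\to\infty$, $x_j\to e$ and $f^{n_j}x_j\to z$;
* for every neighbourhood $O$ of $p$ there is $K$ such that $f^kx_j\in O$ for $K\le k\le n_j-K$ and all large $j$.

Conjugacies take passages to passages. After a fixed number of iterates is discarded at each end, hyperbolicity gives
$$\operatorname{dist}(f^kx_j,p)\le C(\theta^k+\theta^{n_j-k})\quad\text{for some }\theta<1.\tag{1}$$

**Lemma 2.** *Suppose $\mu$ satisfies* (C1). *There are a surjective $C^1$ submersion $\pi^u:W^u(p)\to E^\mu$ and injective linear maps*
$$U_e:E^\mu\to T_eM/T_eW^s(p),$$
*continuous in $e\in W^s(p)$, with the following properties.*

(a) *$\pi^uf=\mu\pi^u$ and $Df\,U_e=U_{fe}\,\mu$.*

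(b) *For every defining map $\Phi^s$ at $e$ and every passage from $e$ to $z$,*
$$\Phi^s(x_j)=D\Phi^s(e)\,U_e\big(\mu^{-n_j}\pi^u(z)\big)+o(|\mu|^{-n_j}).\tag{2}$$

(c) *Every $v\in T_eM$ with $\|Df^nv\|=O(|\mu|^n)$ projects into $\operatorname{ran}U_e$.*

*Proof.* Take a small $C^{1+}$ chart $(x^s,x^u)$ straightening the local invariant manifolds. Then
$$(f^{-1}x)^u=B(x)x^u,$$
where $B(x)$ is Hölder and invertible, and $B=B(p)=(Df(p)|E^u)^{-1}$. Here $\operatorname{ran}\Pi=E^\mu$ and $\|B^n\|\asymp|\mu|^{-n}$. On the local invariant manifolds define
$$U_e=\lim_l B(fe)\cdots B(f^le)B^{-l}\Pi,\qquad \pi^u(z)=\lim_l\Pi B^{-l}(f^{-l}z)^u.$$
By Lemma 1(a), both limits exist uniformly and $U_e$ is injective on $E^\mu$. The same lemma, applied to the derivatives of $f^{-1}|W^u$, shows that the second limit converges in $C^1$ to a submersion.

Property (a) is immediate. It extends both objects to the global manifolds and makes $\pi^u$ surjective.

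For an orbit segment in the chart,
$$x^u=B(fx)\cdots B(f^nx)\,(f^nx)^u.$$
So (1) and Lemma 1(b) give (2) for $\Phi^s=x^u$. The general case follows from (a), since two defining maps differ by a continuous invertible matrix factor.

For (c), we may assume $e$ is in the chart. Let $v_l$ be the $u$-component of $Df^lv$. By Lemma 1(a),
$$v_0=B(fe)\cdots B(f^le)v_l=U_l(B^l\Pi v_l)+o(1).$$
The vectors $B^l\Pi v_l$ are bounded, so $v_0\in\operatorname{ran}U_e$. ∎

If $E^\mu=E^u$, then (a) shows that $\pi^u$ is a diffeomorphism, and each $U_e$ is invertible. Applying Lemma 2 to $f^{-1}$ at $o$ gives $\pi^s$ and corresponding maps $\widetilde U_e$ along $W^u(o)$.

## 3. A linear relation preserved by conjugacies

Let $q$ satisfy (C1)–(C3). Since $G$ is $C^1$ and $DG(0)=0$,
$$G(Y,\tau)=g(\tau)+o(|Y|)\qquad\text{as }(Y,\tau)\to0.\tag{3}$$

Consider the set of all limits of $\Phi(x_j)/\varepsilon_j$, where $x_j\to q$ and $\varepsilon_j\downarrow0$. By (3) and the intermediate value theorem, it equals:

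* $\ker\ell$, if $g\equiv0$ near $0$;
* $\{\pm\ell\ge0\}$, if $\pm g\ge0$ near $0$ and the germ of $g$ is nonzero;
* the whole space, otherwise.

A change of defining maps multiplies $\Phi$ by a continuous invertible matrix. So these alternatives are independent of the choices.

Now assume (C4). Replacing $\omega$ by $-\omega$ if necessary, we have $g\ge0$.

Take sequences $m_j,n_j\to\infty$ and put $\varepsilon_j=|\lambda|^{m_j}+|\mu|^{-n_j}$. Assume that $\lambda^{m_j}/\varepsilon_j\to a_0$ and $\mu^{-n_j}/\varepsilon_j\to b_0$, so $|a_0|+|b_0|=1$. On $W^s(o)\times W^u(p)$ define
$$F(w,z)=\omega\widetilde U_q(a_0\pi^sw)-\omega U_q(b_0\pi^uz).$$
By (C3) and Lemma 2(c), the functionals $\omega\widetilde U_q$ and $\omega U_q$ are nonzero. Thus
$$F(w,z)=\operatorname{Re}(a\pi^sw)-\operatorname{Re}(b\pi^uz),$$
where $a\in E^\lambda$ and $b\in E^\mu$ are obtained from $a_0,b_0$ by multiplying by nonzero constants. In particular $F$ is a submersion.

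Call $(w,z)$ *realized* if, along some subsequence, there are points $x_j$ such that

* $(x_j,n_j)$ is a passage for $f$ from $q$ to $z$, and
* $(x_j,m_j)$ is a passage for $f^{-1}$ from $q$ to $w$.

Let $R$ be the closure of the set of realized pairs.

**Lemma 3.** *If $g\equiv0$ near $0$, then $R=\{F=0\}$. Otherwise $R=\{F\ge0\}$. In both cases $\partial R=\{F=0\}$.*

*Proof.* Suppose $x_j=(Y_j,\tau_j)$ realizes $(w,z)$. By (2), $Y_j=O(\varepsilon_j)$ and $\ell\Phi(x_j)=\varepsilon_j(F(w,z)+o(1))$. By (3), $F(w,z)=\lim g(\tau_j)/\varepsilon_j$. This proves the inclusions $\subset$.

For the converse, let $(w,z)$ range over a small compact neighbourhood of a given pair. Fix $K$ so that $f^Kq$ and $f^{-K}z$ lie well inside the chart at $p$, and take $\Phi^s(x)=(f^Kx)^u$.

Pull back the disc $\{x^u=(f^{-K}z)^u\}$ inside the chart $n_j-2K$ times. By the inclination lemma, the result is a graph $x^u=\gamma_{j,z}(x^s)$. It depends continuously on $z$, and $\gamma_{j,z}\to0$ in $C^1$ uniformly in $z$. Set
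$$\Psi^s_j(x,z)=\gamma_{j,z}((f^Kx)^s).$$
Define $\Phi^u$ and $\Psi^u_j(x,w)$ in the same way at $o$, and put $\Psi_j=(\Psi_j^u,\Psi_j^s)$.

Convergent sequences of points on these graphs begin passages. So whenever $x_j\to q$ and $(w_j,z_j)\to(w,z)$, two things hold:

* by (2), $\Psi_j(x_j,w_j,z_j)=O(\varepsilon_j)$ and $\ell\Psi_j(x_j,w_j,z_j)/\varepsilon_j\to F(w,z)$;
* if $\Phi(x_j)=\Psi_j(x_j,w_j,z_j)$, then $(w,z)$ is realized.

It remains to solve $\Phi=\Psi_j$. For large $j$, the $Y$-component of this equation is a fixed point equation for a contraction. Its solution $Y_j(\tau,w,z)$ is continuous and tends to $0$ uniformly. After substituting it, we must find a zero of the continuous function
$$\Delta_j(\tau,w,z)=\ell\Psi_j-G(Y_j,\tau).$$
For fixed $(w,z)$ and any $\tau_j\to0$, the first property and (3) give
$$\Delta_j(\tau_j,w,z)=\varepsilon_j(F(w,z)+o(1))-g(\tau_j).$$

Suppose the germ of $g$ is nonzero and $F(w,z)>0$. Choose $\tau_j\to0$ with $g(\tau_j)=2\varepsilon_jF(w,z)$. Then $\Delta_j$ changes sign on the segment from $0$ to $\tau_j$, so $(w,z)$ is realized. Taking closures gives $R=\{F\ge0\}$.

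Suppose instead that $g\equiv0$ and $F(w,z)=0$. There are arbitrarily short paths through $(w,z)$ at whose ends $F$ has opposite signs. For large $j$, the function $\Delta_j(0,\cdot,\cdot)$ has a zero on such a path. Any accumulation point of these zeros is realized. Hence $(w,z)\in R$. ∎

## 4. Proof of Theorem C and of case 1 of Theorem A

Let $h$ be a local conjugacy between one-sided connections. For now we assume nothing about $\mu^2$ or $\lambda^2$. The restrictions of $h$ to the local invariant manifolds extend to conjugacies
$$H^s:W^s(o)\to W^s(o'),\qquad H^u:W^u(p)\to W^u(p').$$

Choose $n_j\in4\mathbb N$ tending to infinity, and $m_j$ with $|\lambda|\le|\lambda|^{m_j}|\mu|^{n_j}\le1$. Pass to a subsequence so that §3 applies to both $f$ and $f'$, with the same $m_j,n_j$. Then $a,b\neq0$. Put
$$\psi^s=\operatorname{Re}(a\pi^s),\qquad \psi^u=\operatorname{Re}(b\pi^u).$$
Both are submersions onto $\mathbb R$.

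The set $R$ is defined topologically, so $(H^s\times H^u)(R)=R'$. Lemma 3 gives
$$\psi^s(w)=\psi^u(z)\iff\psi'^s(H^sw)=\psi'^u(H^uz).$$
The left-hand condition depends on both variables, so $a',b'\ne0$. It follows that there is a bijection $\chi:\mathbb R\to\mathbb R$ with
$$\psi'^sH^s=\chi\circ\psi^s,\qquad \psi'^uH^u=\chi\circ\psi^u.\tag{4}$$
It satisfies $\chi(0)=0$, and it is continuous because $\psi^u$ has local sections.

**If $\chi$ is linear, the conclusions of Theorem C hold.** Indeed, let $\chi(x)=cx$. Evaluating (4) at $f^kz$ gives
$$\operatorname{Re}\big(\mu'^k\,b'\pi'^uH^uz\big)=c\operatorname{Re}\big(\mu^k\,b\pi^uz\big)\qquad(k\ge0).$$
The sequences $(\zeta^k)_k$ for distinct $\zeta$ are linearly independent. Hence $\mu'\in\{\mu,\bar\mu\}$. Once the eigenvalues are named so that $\mu'=\mu$, comparing coefficients gives $b'\pi'^uH^u=cb\,\pi^u$. The stable side is identical.

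Suppose $\mu\notin\mathbb R$. Then $(\psi^u,\psi^u\circ f)$ maps onto $\mathbb R^2$, and
$$\psi^u\circ f^2=2(\operatorname{Re}\mu)\,\psi^u\circ f-|\mu|^2\psi^u.$$
The analogous identity holds for $f'$, whether or not $\mu'$ is real. So (4) yields
$$\chi\big(2(\operatorname{Re}\mu)y-|\mu|^2x\big)=2(\operatorname{Re}\mu')\chi(y)-|\mu'|^2\chi(x)\qquad(x,y\in\mathbb R).\tag{5}$$
Setting $x=0$, and then $y=0$, shows that the right side equals
$$\chi(2(\operatorname{Re}\mu)y)+\chi(-|\mu|^2x).$$
If $\mu^2\notin\mathbb R$, then $\operatorname{Re}\mu\ne0$, so $\chi$ is additive. Being continuous, it is linear. If $\lambda^2\notin\mathbb R$, use $\psi^s$ instead. This proves Theorem C. ∎

In the setting of Theorem A, take $o=p$. One-sidedness is a topological property, so $h(q)$ is one-sided too. In particular, it is a tangency.

At both $q$ and $h(q)$, conditions (C1) and (C2) are clear. By Lemma 1(a), every vector satisfies the growth bounds in (C3). Taking $Y=\Phi^s$ makes $g$ the restriction to the stable arc of a defining function for the unstable disc, so (C4) holds.

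Thus both points are one-sided connections, and Theorem C proves case 1. The constants are found by evaluating at $q$. ∎

**Example: Theorem C fails for a quarter turn.** For $r>1>\lambda>0$, put
$$L(x,y,t)=(-ry,rx,\lambda t),\qquad T(x,y,t)=(t,x,y).$$
Let $q=(0,1,0)$, so $Tq=(0,0,1)$. Since $T$ and $L$ preserve orientation, there is a diffeomorphism $f_{r,\lambda}$ of $\mathbb R^3$ equal to $T$ near $q$ and to $L$ near
$$\{0\}\cup\{L^{-k}q:k\ge1\}\cup\{L^kTq:k\ge0\}.$$
The point $q$ is a one-sided homoclinic connection, with $g\equiv0$ and $\mu=ir$. Near its orbit closure, the map $(x,y,t)\mapsto(x^3,y^3,t^3)$ conjugates $f_{r,\lambda}$ to $f_{r^3,\lambda^3}$.

## 5. The quarter turn: case 2 of Theorem A

For a saddle-focus, let $N_e:T_eM\to\mathbb C$ be the quotient map by $T_eW^s$ followed by $U_e^{-1}$. At a homoclinic point $e$ define the real $2\times2$ matrix
$$J_e=N_e\circ(D\pi^u(e))^{-1}.$$
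It is invertible exactly when $e$ is transverse. Lemma 2(a) gives $J_{fe}=\mu J_e\mu^{-1}$.

Assume (H) and $\mu=ir$ with $r>1$. Use the linear chart $(z,t)$, where $z=x+iy$. In it $\pi^u=z$, and $N_e=dz$ along the $t$-axis. Take $q\in W^u_{\rm loc}$ and an iterate $T$ of $f$ with $\hat q=Tq=(0,t_0)$, where we may assume $t_0>0$. Put $\sigma=t-t_0$. After rotating the coordinate $z$, the unstable disc $S$ through $\hat q$ is a graph
$$x=\varphi(y,\sigma),\qquad d\varphi(0)=0,\qquad c:=\tfrac12\varphi_{\sigma\sigma}(0)>0.$$

Apply §4 to the connection $\hat q$. Since $\omega$ is a multiple of $dx$ and $n_j\in4\mathbb N$, the number $b$ is real. Rescale $\chi$ so that $b=1$. Equation (5) forces $\operatorname{Re}\mu'=0$, so we may take $\mu'=ir'$ with $r'>1$. In the coordinates $\pi^u$ and $b'\pi'^u$, equation (4) at $z$ and at $fz$ gives
$$H^u(x+iy)=\chi(x)+i\tilde\chi(y),\qquad \tilde\chi(y)=-\chi(-ry)/r'.\tag{6}$$
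By §4, it suffices to prove that $\chi$ is linear.

**Lemma 4.** *If $\chi$ is not linear, then at every homoclinic point $e$, each row of $J_e$ has a zero entry.*

*Proof.* The property is invariant under $f$, so assume $e$ lies on the $t$-axis. Fix $\zeta=\xi+i\eta$. For $n\in4\mathbb N$, let $x_n\in W^u(p)$ have coordinate $\pi^u(e)+r^{-n}\zeta$. Since $f$ is linear in the chart, $(x_n,n)$ is a passage from $e$ to the point with coordinate $J_e\zeta$.

By (6), the coordinates of $h(x_n)$ and $h(e)$ differ by $\xi_n+i\eta_n\to0$. Here $\xi_n$ depends only on $\xi$ and vanishes with it, and likewise for $\eta_n$ and $\eta$.

Let $\Theta$ be a defining map for $W^s(p')$ at $h(e)$, restricted to $W^u(p')$ and written in the coordinate centred at $h(e)$. After a linear normalization of its target, (2) reads
$$\Theta(\xi_n+i\eta_n)=r'^{-n}\big(H^u(J_e\zeta)+o(1)\big).\tag{7}$$

We have $D\Theta(0)\ne0$, because $\dim W^u>\dim W^s$. Suppose $\partial_\eta\Theta(0)\neq0$; the other case is symmetric. Taking $\xi=0$ in (7) gives $\eta_n=O(r'^{-n})$. Since $\Theta$ is $C^1$,
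$$\Theta(\xi_n+i\eta_n)-\Theta(\xi_n)-\Theta(i\eta_n)=o(|\eta_n|)=o(r'^{-n}).$$
By (7),
$$H^u(J_e(\xi+i\eta))=H^u(J_e\xi)+H^u(J_e(i\eta))\qquad(\xi,\eta\in\mathbb R).$$
If a row of $J_e$ had two nonzero entries, this identity and (6) would make $\chi$ or $\tilde\chi$ additive. Then $\chi$ would be linear. ∎

Call the real and imaginary directions of the coordinate $\pi^u$ the *distinguished lines* on $W^u(p)$. Call $\ker\operatorname{Re}N_e$ and $\ker\operatorname{Im}N_e$ the *distinguished planes* along $W^s(p)$. On the $t$-axis these planes are $\{dx=0\}$ and $\{dy=0\}$. Both unordered pairs of fields are $C^2$ and $Df$-invariant. The conclusion of Lemma 4 says:

> $(*)$ At every homoclinic point, each distinguished plane contains a distinguished line.

The following proposition therefore completes the proof of Theorem A.

**Proposition 5.** *Under* (H), *with $\mu=ir$, property $(*)$ is false.*

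*Proof.* Assume $(*)$. We will find four nearby homoclinic points at which its consequences are incompatible.

**Step 0: normalization.** The plane $\{dy=0\}$ meets $T_{\hat q}S$ in the vertical line. By $(*)$ this line is distinguished, and hence so is $T_qW^s$. Replacing $q$ by $f^{-1}q$ if necessary, we may assume $T_qW^s$ is the $x$-direction. Regard $q$ as a nonzero complex number. The stable arc through it is
$$\Gamma(\xi)=(q+\xi+i\eta(\xi),\,k(\xi)),\qquad \eta,k=O(\xi^2).$$
The tangency is quadratic and positively associated, so $k''(0)>0$.

The distinguished planes along $\Gamma$ are the $T$-preimages of $\{dx=0\}$ and $\{dy=0\}$. At $q$ the first is horizontal, and the second contains $\partial_x$ but not $\partial_y$. So they are the kernels of forms
$$\omega_1=dt-\kappa\,dx+\beta\,dy,\qquad \omega_2=dy+\gamma_1dx+\gamma_2dt.$$
The coefficients are $C^2$ functions of $\xi$, and $\kappa(0)=\beta(0)=0$. From $\omega_1(\Gamma')=0$ we get
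$$\kappa(\xi)=k''(0)\xi+O(\xi^2).$$
Hence $\alpha=\beta/\kappa$ extends to a $C^1$ function near $0$.

For large $n$ put $\nu=\lambda^{n/2}$. For small $\sigma$, the equation $k(\xi)=\lambda^n(t_0+\sigma)$ has two solutions $\xi^1(\sigma)>0>\xi^2(\sigma)$, with
$$|\xi^j|\asymp\nu,\qquad d\xi^j/d\sigma=O(\nu).\tag{8}$$
So $f^{-n}\Gamma\subset W^s(p)$ contains two arcs near $\hat q$:
$$\Gamma_n^j:\quad z=\mu^{-n}\big(q+\xi^j(\sigma)+i\eta(\xi^j(\sigma))\big),\qquad j=1,2.\tag{9}$$

**Step 1: a transverse homoclinic point.** Take $n$ large in a residue class mod 4 for which $d=r^n\operatorname{Re}(\mu^{-n}q)>0$. Along $\Gamma_n^1$, for $\sigma=O(r^{-n/2})$,
$$x-\varphi(y,\sigma)=dr^{-n}-c\sigma^2+o(r^{-n}).$$
This vanishes at some $\sigma\asymp r^{-n/2}$. Its derivative there is $-2c\sigma+O(r^{-n})\ne0$. Applying $Tf^n$ gives a transverse homoclinic point $(0,t_*)$ with $t_*>0$.

**Step 2: $\alpha'(0)=0$.** Near $(0,t_*)$, the unstable manifold is a $C^3$ graph $t=\tau(z)$. By $(*)$, its distinguished lines are spanned by vectors $(1,e_1,d_1)$ and $(e_2,1,d_2)$. The entries are $C^2$ functions of $z$, and $e_1(0)=e_2(0)=0$.

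For large $m\in4\mathbb N$, the $m$-th iterate of this graph contains a disc $D_m$ near $q$ given by $t=\lambda^m\tau(r^{-m}z)$. Its distinguished lines are spanned by
$$(1,e_1,\lambda^mr^{-m}d_1),\qquad(e_2,1,\lambda^mr^{-m}d_2),\tag{10}$$
with the functions evaluated at $r^{-m}z$. The disc $D_m$ meets $\Gamma$ at parameters
$$\xi_\pm=\pm(C_0+o(1))\lambda^{m/2},\qquad C_0>0.$$
Let $z_\pm$ be the $z$-coordinates of these two points.

There $\omega_1$ takes the value $-\kappa(1+o(1))\neq0$ on the first vector of (10). By $(*)$ it vanishes on the second, so
$$\alpha(\xi_\pm)=e_2(r^{-m}z_\pm)+O(\lambda^{m/2}r^{-m}).$$
Subtracting gives $\alpha(\xi_+)-\alpha(\xi_-)=O(\lambda^{m/2}r^{-m})=o(\xi_+-\xi_-)$. Hence $\alpha'(0)=0$.

**Step 3: a folded disc.** From now on, all asymptotics are as $m\to\infty$ in $4\mathbb N$.

Near $\hat q$, the disc $S_m=T(D_m)$ is a graph $x=\varphi_m(y,\sigma)$, and $\varphi_m\to\varphi$ in $C^2$. Its first distinguished line is spanned by a vector $(u,v,1)$. By (10), and because $T$ is $C^3$, the functions $u,v$ of $(y,\sigma)$ converge in $C^2$ to the corresponding functions $u^0,v^0$ on $S$. At points tending to $\hat q$, the second line tends to a line spanned by a vector $(0,1,*)$.

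The disc $S_m$ meets the $t$-axis at $\sigma_\pm=\pm s(1+o(1))$, where $s$ is a positive constant times $\lambda^{m/2}$. At these two points $\{dy=0\}$ does not contain the second line. So $(*)$ gives $v(0,\sigma_\pm)=0$.

Put
$$A_1=v^0_{\sigma\sigma}(0)/(2c),\qquad A_2=v^0_y(0),\qquad \Lambda(x+iy)=A_1x+A_2y.$$
We use the following consequence of Rolle's theorem. If a function on $[-2s,2s]$ vanishes at $\sigma_\pm$ and its second derivative is bounded by $C$, then the function is $O(Cs^2)$ and its derivative is $O(Cs)$.

Apply this on $y=0$ to the three functions
$$\varphi_m-c(\sigma-\sigma_+)(\sigma-\sigma_-),\qquad v-A_1\varphi_m-A_2y,\qquad v.$$
For the first two, both $\partial_\sigma^2$ and $\partial_y$ are $o(1)$ on the region $\{|y|\le s^2,\ |\sigma|\le2s\}$. We obtain, uniformly on this region,
$$\varphi_m=c(\sigma^2-s^2)+o(s^2),\qquad \partial_\sigma\varphi_m=2c\sigma+o(s),\qquad\partial_y\varphi_m=o(1),\tag{11}$$
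$$v=\Lambda(\varphi_m+iy)+o(s^2)=O(s^2),\qquad\partial_\sigma v=O(s),\qquad\partial_yv=A_2+o(1).\tag{12}$$
Since $(u,v,1)$ is tangent to $S_m$, we also have $u=\partial_\sigma\varphi_m+v\,\partial_y\varphi_m=2c\sigma+o(s)$.

Let $\delta=\min(1,c/2)$. By (11), over the disc $|z|\le\delta s^2$ the surface $S_m$ has two sheets $\sigma=\sigma^\pm(z)$, with $s/2\le\pm\sigma^\pm\le2s$. On them
$$\pm u>0,\qquad |u|\asymp s,\qquad\partial_x\sigma^\pm=O(1/s),\qquad\partial_y\sigma^\pm=o(1/s).\tag{13}$$
Let $E^\pm(z)$ be the value of $v/u$ on these sheets.

**Step 4: four homoclinic points, and $\Lambda=0$.** Fix one of the residues $0,1$ mod 4. Let $n$ be the least integer in that class with $2|q|r^{-n}\le\delta s^2$. Then $r^{-n}\asymp s^2$, and $\nu=\lambda^{n/2}\to0$.

Both arcs (9) lie over the disc $|z|\le\delta s^2$. By the intermediate value theorem each arc meets each sheet. Choose one intersection point for each of the four pairs.

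If $n\equiv0$, pull back $\omega_2$ by $f^n$. If $n\equiv1$, pull back $\omega_1$ by $f^n(x,y,t)=(-r^ny,r^nx,\lambda^nt)$. In either case, one distinguished plane along the arcs is the kernel of $dy+a_n(\xi)\,dx+b_n(\xi)\,dt$, where
$$(a_n,b_n)=\begin{cases}(\gamma_1,\ \lambda^nr^{-n}\gamma_2)&n\equiv0,\\ (\alpha,\ \lambda^nr^{-n}/\kappa)&n\equiv1.\end{cases}$$
In both cases $b_n=O(\nu s^2)$. This plane does not contain the second distinguished line of $S_m$, so by $(*)$ it contains $(u,v,1)$. Thus, at all four points,
$$E^\pm(z)+a_n(\xi)+\frac{b_n(\xi)}{u}=0.\tag{14}$$

Consider the two points on $\Gamma_n^1$. By (8), their values of $\xi$ differ by $O(\nu s)$. So by (14), their values of $v/u$ differ by $O(\nu s)=o(s)$.

On the other hand, (9) and (12) give $v=\Lambda(\mu^{-n}q)+o(s^2)$ at both points. The two values of $u$ have opposite signs and are of order $s$. Hence $\Lambda(\mu^{-n}q)=o(s^2)=o(r^{-n})$. Using both residues gives $\Lambda(q)=\Lambda(-iq)=0$, so $\Lambda=0$.

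**Step 5: the contradiction.** Since $A_2=0$, (12) and (13) give $\partial_\sigma(v/u)=O(1)$ and $\partial_y(v/u)=o(1/s)$ on the sheets. By the chain rule and (13),
$$\partial_xE^\pm=O(1/s),\qquad\partial_yE^\pm=o(1/s).$$

Take $n\equiv1$. Multiply each of the four equations (14) by the sign of $\xi u$ at the corresponding point, and add them. There are three contributions.

* By (9), the two points on one sheet differ by $O(s^2\nu^2)$ in $x$ and by $O(s^2\nu)$ in $y$. So the terms $E^\pm$ contribute $o(\nu s)$.
* The two points on one arc differ by $O(\nu s)$ in $\xi$. Since $\alpha$ is $C^1$ and $\alpha'(0)=0$, the terms $\alpha(\xi)$ contribute $o(\nu s)$.
* The function $\kappa$ has the sign of $\xi$. So each of the four remaining terms equals $\lambda^nr^{-n}/|\kappa u|$, which is positive and of exact order $\nu s$.

The sum is therefore positive for large $m$, contradicting (14). ∎

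## 6. Proof of Theorem B

By Theorem A, we may normalize so that $\mu'=\mu$, $\lambda'=\lambda$, $\pi'^uh=\pi^u$ and $\pi'^sh=\pi^s$. We rescale $U'_e$ and $\widetilde U'_e$ accordingly, so that (2) still holds. The argument below uses only these identities and the hypothesis on $P$ and $h(P)$, all of which are symmetric in $f$ and $f'$.

**Lemma 6.** *At every transverse homoclinic point $e$ we have $J'_{h(e)}=J_e$. The same holds for the scalar defined in the same way from $f^{-1}$.*

*Proof.* Choose $n_j\to\infty$ with $(\mu/|\mu|)^{n_j}\to1$, and fix $\zeta\in\mathbb C$. The inclination lemma gives a passage $(x_j,n_j)$ from $e$ to $(\pi^u)^{-1}\zeta$, with $x_j\to e$ inside $W^u(p)$. By (2) and transversality,
$$|\mu|^{n_j}(\pi^ux_j-\pi^ue)\to J_e^{-1}\zeta.$$
The points $h(x_j)$ have the same coordinates and form a passage for $f'$. Applying (2) to them gives $J'_{h(e)}J_e^{-1}\zeta=\zeta$. The proof for $f^{-1}$ is the same. ∎

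We may assume $P\ne p$. Put $L=Df^k(P)$ and $L'=Df'^k(hP)$. Choose transverse intersection points
$$x\in W^u(p)\cap W^s(P),\qquad y\in W^u(P)\cap W^s(p).$$
For large $n$, the inclination lemma gives transverse homoclinic points $x_n$ of $p$ such that:

* $x_n\to x$ in $W^u(p)$, and $y_n=f^{kn}x_n\to y$ in $W^s(p)$;
* $(x_n,n)$ is a passage for $f^k$ at $P$;
* $T_{x_n}W^s(p)\to T_xW^s(P)$ and $T_{y_n}W^u(p)\to T_yW^u(P)$.

Set $A_n=Df^{kn}(x_n)$ and
$$M_n=N_{y_n}A_n(D\pi^u(x_n))^{-1}=\mu^{kn}J_{x_n}.$$
By (1) and Lemma 1, $A_n=UL^nV+o(\|L^n\|)$ and $\|A_n\|\asymp\|L^n\|$.

The splittings $TW^u(p)\oplus TW^s(p)$ at $x_n$ and $y_n$ are uniformly transverse. The map $A_n$ preserves them, expanding the first summand and contracting the second. The outer factors of $M_n$ converge. Therefore, for some constant matrices $C_1,C_2$,
$$M_n=C_1L^nC_2+o(\|L^n\|),\qquad\|M_n\|\asymp\|L^n\|.\tag{15}$$

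By Lemma 6, the matrices defined in the same way from $h(x_n)$ are also $M_n$. The points $h(x_n)$ form a passage at $h(P)$. So Lemma 1(b) gives
$$M_n=C_1'L'^nC_2'+o(\|L'^n\|).\tag{16}$$
This step needs no transversality at $h(x)$ or $h(y)$.

From (15) and (16), $\|L^n\|=O(\|L'^n\|)$. Exchanging $f$ and $f'$ gives $\|L^n\|\asymp\|L'^n\|$. Consequently
$$C_1L^nC_2-C_1'L'^nC_2'=o(\|L^n\|),\qquad \|C_1L^nC_2\|\asymp\|L^n\|.$$
The entries of these matrices are linear combinations of sequences $n^d\zeta^n$, where $\zeta$ is an eigenvalue of $L$ or $L'$. The terms of maximal growth must cancel. Hence $L$ and $L'$ share an eigenvalue of maximal modulus.

Now repeat this argument for second exterior powers. The splitting above gives $|\det M_n|\asymp\|\wedge^2A_n\|$. The only eigenvalue of maximal modulus of $\wedge^2L$ is the product of the two unstable eigenvalues of $L$, and likewise for $L'$. So these products agree, and therefore both unstable eigenvalues agree.

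Finally, apply the argument to $f^{-1}$, using the scalar version of Lemma 6. It shows that $L^{-1}$ and $L'^{-1}$ have the same dominant eigenvalue. So the stable eigenvalues agree too. ∎
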